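\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the Faber--Krahn dichotomy]
{A short proof of the Faber--Krahn dichotomy for the Fractional-Logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Chen, R.~Chen and B.~Hua proved that balls are the only minimizers of the
first Dirichlet eigenvalue of $(-\Delta)^{s+\ln}$ at small volume, and that
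for $n\geq2$ they are not minimizers at large volume, where the least
eigenvalue exceeds $-1/(es)$ by a quantity of order $|\Omega|^{-4/(n+1)}$.
We give a short proof of these results. At small volume, we apply the Riesz
inequality to a decreasing majorant of the modulus of the kernel. This treats
sign-changing functions directly and gives an explicit volume threshold. At
large volume, the Fourier transform of $e^{-\kappa|x|}$, for one complex
value of $\kappa$, replaces the Tomas--Stein theorem. The small-volume
argument also yields their rigidity theorem for the logarithmic Laplacian.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the first Dirichlet eigenvalue
$\lambda_1^{s+\ln}(\Omega)$, on a bounded open set $\Omega\subset\R^n$, of
\[
(-\Delta)^{s+\ln}:=\frac{d}{dt}(-\Delta)^t\Big|_{t=s},\qquad 0<s<1.
\]
Chen, Chen and Hauer \cite{CCHauer} introduced this operator. It is the
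Fourier multiplier $|\xi|^{2s}\ln|\xi|^2$, and also the singular integral
operator with radial kernel
\[
K_{s+\ln}(r)=c_{n,s}(b_{n,s}-2\ln r)\,r^{-n-2s},\qquad
b_{n,s}:=\frac{d}{ds}\ln c_{n,s},
\]
where $c_{n,s}:=4^s\pi^{-n/2}s\,\Gamma(\frac n2+s)/\Gamma(1-s)$. The kernel
changes sign at $r_{n,s}:=e^{b_{n,s}/2}$.

For $-\Delta$ and $(-\Delta)^s$, balls minimize the first eigenvalue at
every volume; see \cite{Faber,Krahn} and \cite[Theorem~3.5]{BLP}.
Chen, Chen and Hua \cite{CCHua} discovered that for $(-\Delta)^{s+\ln}$ the
answer depends on the volume. The three theorems below are theirs, apart from
the explicit value of $V_0$. Our purpose is to simplify the proofs. We begin
with small volumes, writing $B_R$ for the ball of radius $R$ centered at $0$.

\begin{theorem}\label{thm:small}
Let $n\geq1$, $s\in(0,1)$ and $V_0:=\frac34|B_{r_{n,s}/2}|$. If
$\Omega\subset\R^n$ is bounded and open, $0<|\Omega|\leq V_0$, and $B$ is a
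ball with $|B|=|\Omega|$, then
\[
\lambda_1^{s+\ln}(\Omega)\geq\lambda_1^{s+\ln}(B).
\]
Equality implies that $\Omega$ is a translate of $B$ up to a null set. When
$\Omega$ has continuous boundary, equality holds exactly when $\Omega$ is a
translate of $B$.
\end{theorem}

The difficulty is that passing from $u$ to $|u|$ may increase the energy.
In \cite{CCHua}, $u_+$ and $u_-$ are rearranged separately, and their
interaction is absorbed by a quantitative gap between the eigenvalues of
balls of different volumes. We do not split $u$. Since the kernel $K$ is
large near the origin, $|K|$ has a nonincreasing majorant $G$ which equals
$K$ at short distances. Up to truncation of the singularity, the whole proof
of the inequality is then
\[
\iint u(x)u(y)K\leq\iint|u(x)||u(y)|G
\leq\iint u^*(x)u^*(y)G=\iint u^*(x)u^*(y)K,
\]
the last step holding because the rearrangement $u^*$ is supported in a small
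ball. A quadratic perturbation of $K$ reduces the equality case to the fact
that balls minimize the moment of inertia, so the strict Riesz inequality is
not needed.

\smallskip

For large volumes, the relevant quantity is the distance to the minimum of
the symbol,
\[
\mu_s(\Omega):=\lambda_1^{s+\ln}(\Omega)+\frac1{es}.
\]
Put $Q_{l,r}:=(-l,l)\times(-r,r)^{n-1}$ and
$Q_V:=Q_{V^{2/(n+1)},V^{1/(n+1)}}$, so that $|Q_V|=2^nV$.

\begin{theorem}\label{thm:large}
Let $n\geq2$ and $s\in(0,1)$. There are constants $c,C>0$ and
$V_2\geq V_1>0$, depending only on $n$ and $s$, with the following
properties.

\smallskip\noindent
$(i)$ Every bounded open set $\Omega\subset\R^n$ with $|\Omega|\geq V_1$
satisfies
\[
\mu_s(\Omega)\geq c\,|\Omega|^{-\frac4{n+1}}.
\]

\noindent
$(ii)$ If $V\geq V_2$ and $B$ is a ball with $|B|=|Q_V|$, then
\[
\mu_s(Q_V)\leq CV^{-\frac4{n+1}},\qquad
cV^{-\frac2n}\leq\mu_s(B)\leq CV^{-\frac2n},
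\]
and $\lambda_1^{s+\ln}(Q_V)<\lambda_1^{s+\ln}(B)$.
\end{theorem}

The proof of $(i)$ in \cite{CCHua} rests on the endpoint Tomas--Stein
restriction theorem. We use only the formula for the Poisson kernel. It says
that $(\kappa^2-\Delta)^{-(n+1)/2}$ has kernel $e^{-\kappa|x|}$, up to a
constant factor, and the exponent $4/(n+1)$ follows from
$|e^{-\kappa|x|}|\leq1$. No interpolation or stationary phase is involved.
For balls, one integration along rays takes the place of the frequency cutoff
and commutator estimate of \cite{CCHua}.

\smallskip

The logarithmic Laplacian $(-\Delta)^{\ln}$, with symbol $2\ln|\xi|$,
corresponds to $s=0$. Chen and Weth \cite{CW} proved the Faber--Krahn
inequality for its first eigenvalue $\lambda_1^{\ln}$, and the equality case
was settled in \cite{CCHua}. Here both come from the proof of
Theorem~\ref{thm:small}, with a different kernel.

\begin{theorem}\label{thm:log}
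If $\Omega\subset\R^n$ is a bounded Lipschitz domain and $B$ is a ball with
$|B|=|\Omega|$, then $\lambda_1^{\ln}(\Omega)\geq\lambda_1^{\ln}(B)$, with
equality exactly when $\Omega$ is a translate of $B$.
\end{theorem}

Several of our ingredients have precedents. Deducing nonlocal
P\'olya--Szeg\H{o} inequalities from the Riesz inequality is standard
\cite{AL,FSe}. Clark \cite[Section~3.1]{Clark} replaces a nonmonotone kernel
by a monotone one to show that balls minimize an aggregation energy among
nonnegative densities of small mass; see also \cite[Proposition~3.1]{CN}.
Hajaiej \cite{Haj} studies thresholds for the P\'olya--Szeg\H{o} inequality
for the fractional-logarithmic $p$-Laplacian, in terms of the radii at which
the kernel changes sign and stops decreasing. The idea of splitting off a
small decreasing part of the kernel in the equality case is taken from the
appendix of \cite{CCHua}.

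On the Fourier side, kernel bounds for complex powers of the resolvent are
the input to the interpolation arguments in \cite{KRS,FSa}. We use a single
power, in an $L^1$--$L^2$ argument modeled on that of Nash \cite{Nash}. Our
estimate on spheres is an elementary case of the Agmon--H\"ormander trace
bound \cite{AH}. The test functions for boxes are Knapp's, as in
\cite{CCHua}; Lenzmann and Weth \cite{LW} used them earlier, together with the
Tomas--Stein theorem, to prove symmetry breaking for a biharmonic equation.

\smallskip

Section~\ref{sec:prelim} fixes the setting and records one property of the
symbol and one of the kernel. Theorem~\ref{thm:large} is proved in
Section~\ref{sec:large}, Theorem~\ref{thm:small} in Section~\ref{sec:small},
and Theorem~\ref{thm:log} in the Appendix. No result of \cite{CCHua} is used.

\section{The Fourier Symbol and the Kernel}\label{sec:prelim}

Functions are real-valued unless stated otherwise, $\widehat u$ is the
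unitary Fourier transform, and $c,C$ denote positive constants depending only
on $n$ and $s$. Set
\[
\tau_s(\xi):=|\xi|^{2s}\ln|\xi|^2+\frac1{es},\qquad
\rho_s:=e^{-1/(2s)}<1,\qquad q(\xi):=|\xi|^2-\rho_s^2.
\]

\begin{lemma}\label{lem:symbol}
On $\R^n$ we have $c\min\{q^2,1\}\leq\tau_s\leq Cq^2$.
\end{lemma}

\begin{proof}
The function $h(t):=t^s\ln t+1/(es)$ has derivative $t^{s-1}(1+s\ln t)$.
Hence $h>0$ except at $t=\rho_s^2$, where $h=h'=0$ and $h''>0$. So
$h(t)/(t-\rho_s^2)^2$ extends to a positive continuous function on
$[0,\infty)$. Finally, $h(t)\to\infty$ and $h(t)=o(t^2)$ as $t\to\infty$.
\end{proof}

Differentiating
$|\xi|^{2s}=c_{n,s}\int(1-\cos\xi\cdot z)|z|^{-n-2s}\,dz$ in $s$ and using
Plancherel's theorem gives the two expressions for the energy of $u\in L^2$,
\begin{equation}\label{eq:energy}
\begin{aligned}
\cE_{s+\ln}(u,u)&=\int|\xi|^{2s}\ln|\xi|^2\,|\widehat u|^2\,d\xi\\
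&=\frac12\iint(u(x)-u(y))^2K_{s+\ln}(|x-y|)\,dx\,dy.
\end{aligned}
\end{equation}
Both lie in $(-\infty,\infty]$, since the negative part of the kernel is
integrable. The space $\cH^{s+\ln}(\R^n)$ of \cite{CCHauer} consists of the
$u\in L^2$ of finite energy, and by \eqref{eq:energy} its norm is equivalent
to $(\int(1+\tau_s)|\widehat u|^2)^{1/2}$. As in \cite{CCHua},
$\cH_0^{s+\ln}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in this space,
and $\lambda_1^{s+\ln}(\Omega)$ is the infimum of the energy over
$u\in\cH_0^{s+\ln}(\Omega)$ with $\|u\|_2=1$. Thus
\begin{equation}\label{eq:mu}
\mu_s(\Omega)=\inf\Bigl\{\int\tau_s|\widehat u|^2\,d\xi:\
u\in C_c^\infty(\Omega),\ \|u\|_2=1\Bigr\}.
\end{equation}
We include the proofs of two routine facts.

\begin{lemma}\label{lem:space}
The infimum defining $\lambda_1^{s+\ln}(\Omega)$ is attained. Moreover, a
function $v\in\cH^{s+\ln}(\R^n)$ vanishing outside $B_R$ belongs to
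$\cH_0^{s+\ln}(B_R)$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $u_k$ converging weakly to $u$ in
$\cH_0^{s+\ln}(\Omega)$. As $\Omega$ is bounded,
$\widehat u_k\to\widehat u$ pointwise and boundedly. As $\tau_s\to\infty$ at
infinity, the $L^2$ tails of $\widehat u_k$ are uniformly small. So
$\|u\|_2=1$, and $u$ is a minimizer by Fatou's lemma.

Dilations by $t\in[\frac12,1]$ are uniformly bounded on
$L^2((1+\tau_s)\,d\xi)$, hence strongly continuous by the density of $C_c$.
Therefore $v(\cdot/t)\to v$ in $\cH^{s+\ln}(\R^n)$ as $t\uparrow1$. Each
$v(\cdot/t)$ has compact support in $B_R$ and is the limit of its
mollifications.
\end{proof}

We turn to the kernel. Given $d>0$, call a locally Lipschitz function
$K:(0,\infty)\to\R$ \emph{$d$-admissible} if, for some $d'>d$,
\begin{equation}\label{eq:adm}
\operatorname*{ess\,sup}_{(0,d')}K'<0
\qquad\text{and}\qquad
\sup_{r\geq d'}|K(r)|<K(d).
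\end{equation}
Such a kernel is positive and decreasing on $(0,d]$, and $|K|\leq K(d)$ on
$[d,\infty)$. Since the inequalities in \eqref{eq:adm} are strict,
$K-\varepsilon g$ is also $d$-admissible whenever $g$ is bounded and
Lipschitz and $\varepsilon$ is small.

\begin{lemma}\label{lem:kernel}
The kernel $K_{s+\ln}$ is $d$-admissible for $d=(3/4)^{1/n}r_{n,s}$.
\end{lemma}

\begin{proof}
Take $d'=r_{n,s}$ and $t:=(n+2s)\ln(r_{n,s}/r)$. Then
$K_{s+\ln}(r)=Ate^t$ with a constant $A>0$. For $r<d'$ we have $t>0$, so
$K_{s+\ln}'(r)=-A(n+2s)(1+t)e^t/r\leq-A/d'$. For $r\geq d'$ we have $t\leq0$,
so $|K_{s+\ln}(r)|\leq A/e$. At $r=d$ we have $t>\ln\frac43$, and
$\frac43\ln\frac43>0.38>1/e$.
\end{proof}

\section{The First Eigenvalue in the Large-Volume Regime}\label{sec:large}

In this section $n\geq2$. We prove a lower bound for all sets, an upper bound
for boxes and a lower bound for balls, and then compare them.

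\subsection{Sharp Bounds in Terms of the Volume}

Let $\alpha:=\frac{n+1}2$ and
$\gamma_n:=2^n\pi^{(n-1)/2}\Gamma(\alpha)$. The formula for the Poisson
kernel \cite[Chapter~I, Theorem~1.14]{SW} reads
\begin{equation}\label{eq:poisson}
\int_{\R^n}e^{-\kappa|x|}e^{-ix\cdot\xi}\,dx
=\frac{\gamma_n\kappa}{(\kappa^2+|\xi|^2)^{\alpha}},\qquad\kappa>0.
\end{equation}
With the principal branch of the power, both sides are holomorphic in
$\Re\kappa>0$, so the formula holds there as well.

\begin{proposition}\label{prop:volume}
If $|\Omega|\geq V_1:=\gamma_n\rho_s/2$, then
$\mu_s(\Omega)\geq c|\Omega|^{-4/(n+1)}$.
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty(\Omega)$ with $\|u\|_2=1$. Define $\delta\in(0,1]$ by
$\delta^\alpha=V_1/|\Omega|$, and $\kappa$ by $\kappa^2=-\rho_s^2+i\delta$
and $\Re\kappa>0$. Then $|\kappa|\geq\rho_s$ and
$\kappa^2+|\xi|^2=i\delta(1-iq/\delta)$. Writing $\Phi(y):=(1-iy)^{-\alpha}$,
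we obtain from \eqref{eq:poisson} and Plancherel's theorem
\[
\frac{\gamma_n\kappa}{(i\delta)^\alpha}\int\Phi(q/\delta)\,|\widehat u|^2\,d\xi
=\iint u(x)u(y)e^{-\kappa|x-y|}\,dx\,dy.
\]
The right side has modulus at most $\|u\|_1^2\leq|\Omega|$. Hence
\[
\Bigl|\int\Phi(q/\delta)\,|\widehat u|^2\,d\xi\Bigr|
\leq\frac{\delta^\alpha|\Omega|}{\gamma_n\rho_s}=\frac12.
\]
On the real line, $\Phi$ and $\Phi''$ are bounded, $\Phi(0)=1$ and
$\Re\Phi'(0)=0$. Thus $1-\Re\Phi(y)\leq C\min\{y^2,1\}$. By
Lemma~\ref{lem:symbol} and $\delta\leq1$,
\[
\frac12\leq\int\bigl(1-\Re\Phi(q/\delta)\bigr)|\widehat u|^2\,d\xi
\leq C\delta^{-2}\int\tau_s|\widehat u|^2\,d\xi.
\]
By \eqref{eq:mu}, $\mu_s(\Omega)\geq c\delta^2=c(V_1/|\Omega|)^{4/(n+1)}$.
\end{proof}

\begin{lemma}\label{lem:box}
For $l,r\geq1$ we have $\mu_s(Q_{l,r})\leq C(l^{-2}+r^{-4})$.
\end{lemma}

\begin{proof}
Fix a nonzero $\varphi\in C_c^\infty((-1,1)^n)$. With $x=(x_1,x')$, put
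$v(x):=\varphi(x_1/l,x'/r)$ and $u:=e^{i\rho_sx_1}v$. Then
\[
\|q\widehat u\|_2=\|(\Delta+\rho_s^2)u\|_2
=\|\Delta v+2i\rho_s\partial_1v\|_2\leq C(l^{-1}+r^{-2})\|u\|_2.
\]
Lemma~\ref{lem:symbol} gives
$\int\tau_s|\widehat u|^2\leq C(l^{-2}+r^{-4})\|u\|_2^2$. Since $\tau_s$ is
even, each side is the sum of the corresponding terms for $\Re u$ and
$\Im u$. So one of these two functions is nonzero and satisfies the same
bound.
\end{proof}

\subsection{The Lower Bound on Large Balls}

\begin{proposition}\label{prop:ball}
For $R\geq1$ we have $\mu_s(B_R)\geq cR^{-2}$.
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty(B_R)$ with $\|u\|_2=1$, so that
$\|\nabla\widehat u\|_2=\|xu\|_2\leq R$. For $r>0$ and
$\omega\in\mathbb S^{n-1}$,
\[
r^{n-1}|\widehat u(r\omega)|^2
\leq2\int_r^\infty|\widehat u(t\omega)|\,|\nabla\widehat u(t\omega)|\,t^{n-1}\,dt.
\]
Integrating in $\omega$ and using the Cauchy--Schwarz inequality, we get
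$\int_{|\xi|=r}|\widehat u|^2\,d\sigma\leq2R$. The shell
$\bigl||\xi|-\rho_s\bigr|<1/(8R)$ therefore carries at most half of the mass
of $|\widehat u|^2$. Outside it $|q|\geq\rho_s/(8R)$, so $\tau_s\geq cR^{-2}$
by Lemma~\ref{lem:symbol}. Now use \eqref{eq:mu}.
\end{proof}

\subsection{Comparison of Boxes and Balls}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:large}}]
Part $(i)$ is Proposition~\ref{prop:volume}. Let $V$ be large.
Lemma~\ref{lem:box} gives $\mu_s(Q_V)\leq CV^{-4/(n+1)}$. By translation
invariance we may take $B=B_R$, where $R$ is a constant multiple of
$V^{1/n}$. This ball contains $Q_{R/\sqrt n,R/\sqrt n}$, so
Proposition~\ref{prop:ball} and Lemma~\ref{lem:box} give
$cV^{-2/n}\leq\mu_s(B)\leq CV^{-2/n}$. As $\frac4{n+1}>\frac2n$ for $n\geq2$,
it follows that $\mu_s(Q_V)<\mu_s(B)$ once $V$ is large enough.
\end{proof}

\section{Rearrangement in the Small-Volume Regime}\label{sec:small}

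Let $u\in L^2(\R^n)$ have bounded support, and let $u^*$ be the symmetric
decreasing rearrangement of $|u|$. For a bounded kernel $K$, put
\[
\cI_K(u):=\iint u(x)u(y)K(|x-y|)\,dx\,dy.
\]
We use the Riesz rearrangement inequality \cite[Theorem~3.7]{LL} in the form
\begin{equation}\label{eq:riesz}
\cI_G(|u|)\leq\cI_G(u^*)\qquad
\text{for $G\geq0$ bounded and nonincreasing.}
\end{equation}
Here $G$ need not vanish at infinity, since a constant kernel contributes
equally to both sides. For $K$ bounded or admissible, define
\[
\begin{aligned}
\cQ_K(u):={}&\frac12\iint_{|x-y|<1}(u(x)-u(y))^2K(|x-y|)\,dx\,dy\\
&-\iint_{|x-y|\geq1}u(x)u(y)K(|x-y|)\,dx\,dy\ \in(-\infty,\infty].
\end{aligned}
\]
Expanding squares shows that $\cE_{s+\ln}(u,u)-\cQ_{K_{s+\ln}}(u)$ is a
constant multiple of $\|u\|_2^2$, and that
\begin{equation}\label{eq:bounded}
\cQ_K(u)=\|u\|_2^2\int_{B_1}K(|z|)\,dz-\cI_K(u)\qquad\text{for bounded }K.
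\end{equation}

\begin{proposition}\label{prop:PS}
Let $K$ be $d$-admissible, and let $u\in L^2(\R^n)$ have bounded support and
satisfy $0<|\{u\neq0\}|\leq|B_{d/2}|$. Then $\cQ_K(u^*)\leq\cQ_K(u)$. If the
two sides are finite and equal, then $|u|=u^*(\cdot-a)$ a.e.\ for some
$a\in\R^n$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $M\geq K(d)$, put $K_M:=\min\{K,M\}$ and
$G_M:=\max\{K_M,K(d)\}$. Then $G_M$ is bounded and nonincreasing,
$|K_M|\leq G_M$ everywhere, and $G_M=K_M$ on $(0,d]$. Since $u^*$ vanishes
outside $B_{d/2}$, inequality \eqref{eq:riesz} gives
\[
\cI_{K_M}(u)\leq\cI_{G_M}(|u|)\leq\cI_{G_M}(u^*)=\cI_{K_M}(u^*).
\]
Thus $\cQ_{K_M}(u^*)\leq\cQ_{K_M}(u)$ by \eqref{eq:bounded}. Letting
$M\to\infty$, we get $\cQ_K(u^*)\leq\cQ_K(u)$ by monotone convergence.

\smallskip
\textbf{Step 2.} Assume that equality holds, with finite values. Choose
$D\geq d$ larger than the diameter of the support of $u$, and put
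$g(r):=(D^2-r^2)_+$. For small $\varepsilon>0$, Step~1 applies to
$K-\varepsilon g$. Since $\cQ_{K-\varepsilon g}=\cQ_K-\varepsilon\cQ_g$, it
gives $\cQ_g(u)\leq\cQ_g(u^*)$. By \eqref{eq:bounded},
\[
\cI_g(u^*)\leq\cI_g(u)\leq\cI_g(|u|).
\]
If $a$ is the barycenter of $|u|$, expanding $|x-y|^2$ about $a$ yields
\[
\cI_g(|u|)=D^2\|u\|_1^2-2\|u\|_1\int|x-a|^2|u(x)|\,dx.
\]
The same identity holds for $u^*$, with barycenter $0$. Consequently
$\int|x-a|^2|u|\leq\int|x|^2u^*$, that is,
\[
\int_0^\infty\Bigl(\int_{\{|u|>t\}}|x-a|^2\,dx
-\int_{\{u^*>t\}}|x|^2\,dx\Bigr)dt\leq0.
\]
Among sets of given measure, the ball centered at $a$ is, up to null sets,
the only minimizer of $\int|x-a|^2\,dx$. So the integrand is nonnegative, and
$\{|u|>t\}=a+\{u^*>t\}$ up to a null set for a.e.\ $t$. Integrating the
indicator functions in $t$ gives $|u|=u^*(\cdot-a)$ a.e.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:small}}]
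Let $K=K_{s+\ln}$ and let $d$ be as in Lemma~\ref{lem:kernel}, so that
$V_0=|B_{d/2}|$. We may take $B=B_R$, where $2R\leq d$. Let $u$ be a
normalized minimizer for $\Omega$. By Proposition~\ref{prop:PS} and
Lemma~\ref{lem:space}, $u^*\in\cH_0^{s+\ln}(B)$ and
\[
\lambda_1^{s+\ln}(B)\leq\cE_{s+\ln}(u^*,u^*)
\leq\cE_{s+\ln}(u,u)=\lambda_1^{s+\ln}(\Omega).
\]

Suppose that equality holds. Then $|u|=u^*(\cdot-a)$ for some $a$, and $u^*$
is a minimizer for $B$. The set $\{u^*>0\}$ is a ball $B_{R'}$ with
$0<R'\leq R$. If $R'<R$, take a nonzero $\varphi\geq0$ in
$C_c^\infty(B_R\setminus\overline{B_{R'}})$. Since $K>0$ on $(0,d]$, the
Euler--Lagrange equation for $u^*$ gives the contradiction
\[
\begin{aligned}
0=\lambda_1^{s+\ln}(B)\int u^*\varphi\,dx&=\cE_{s+\ln}(u^*,\varphi)\\
&=-\iint u^*(x)\varphi(y)K(|x-y|)\,dx\,dy<0.
\end{aligned}
\]
Hence $u\neq0$ a.e.\ in $a+B$. As $u$ vanishes outside $\Omega$ and
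$|\Omega|=|B|$, the sets $\Omega$ and $a+B$ agree up to a null set.

Being open, these two sets then have the same closure. An open set with
continuous boundary is the interior of its closure, so in that case
$\Omega=a+B$. The converse follows from translation invariance.
\end{proof}

\section{Appendix: the Logarithmic Laplacian}

We recall the setting of \cite{CW}. Let $\Omega$ be a bounded Lipschitz
domain and put $K_{\ln}(r):=\pi^{-n/2}\Gamma(\frac n2)\,r^{-n}$. The energy
of $(-\Delta)^{\ln}$ is $\cQ_{K_{\ln}}(u)+\beta_n\|u\|_2^2$, where $\beta_n$
depends only on $n$. Its domain $\mathbb H(\Omega)$ consists of all
$u\in L^2(\R^n)$ of finite energy that vanish outside $\Omega$. By
\cite[Theorem~1.4]{CW}, $\lambda_1^{\ln}(\Omega)$ is the minimum of the energy
over $u\in\mathbb H(\Omega)$ with $\|u\|_2=1$, and this minimum is attained.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:log}}]
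The kernel $K_{\ln}$ is $d$-admissible for every $d>0$, with $d'=2d$. Center
$B$ at the origin and let $d$ be its diameter. If $u$ is a normalized
minimizer for $\Omega$, Proposition~\ref{prop:PS} shows that $u^*$ has energy
at most $\lambda_1^{\ln}(\Omega)$. So $u^*\in\mathbb H(B)$, and the
inequality follows. The equality case in the proof of
Theorem~\ref{thm:small} applies word for word with $K=K_{\ln}$, since a
Lipschitz boundary is continuous.
\end{proof}

\end{document}
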